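\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Equidistribution up to escape of mass on trees]{Equidistribution up to escape of mass for horospherical actions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a closed, non-compact, boundary-transitive group of automorphisms of a biregular tree. Ciobotaru, Finkelshtein and Sert proved that non-compact horospherical orbits equidistribute in $G/\Gamma$ when $G$ is topologically simple and $\Gamma$ is a geometrically finite lattice. We treat every such $G$, simple or not, and every discrete subgroup $\Gamma$. We show that escape of mass is the only obstruction to equidistribution of a non-compact orbit, with an error term $(\log V)^{-1/2}$, where $V$ measures the size of the piece of orbit. This error term is optimal. We deduce a classification of the invariant probability measures and a dichotomy for lattices. If $\Gamma$ is geometrically finite, non-compact orbits equidistribute with a power saving. Otherwise, the averages along a Baire generic orbit accumulate on every multiple of the Haar measure of mass at most one.
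\end{abstract}

\maketitle

\section{Introduction}

Fix a $(d_0,d_1)$-biregular tree $T$ with $d_0,d_1\geq 3$, and write $\Aut(T)$ for its group of type-preserving automorphisms. Throughout, $G\leq \Aut(T)$ is closed, non-compact and transitive on $\partial T$, the subgroup $\Gamma\leq G$ is discrete, and $X=G/\Gamma$. We write $m_X$ for a $G$-invariant Radon measure on $X$, taken to be a probability measure when $\Gamma$ is a lattice.

Choose an end $\eta$ and a geodesic line $(y_t)_{t\in\bbZ}$ with $y_t\to\eta$ as $t\to+\infty$. Let $F_t\leq G$ be the pointwise stabilizer of the ray $[y_t,\eta)$. These compact groups increase to the horospherical subgroup $G^0_\eta$. The distribution of the orbit of $x\in X$ is described by the orbital measures
\[
\nu_{x,t}(f)=\int_{F_t}f(ux)\,dm_{F_t}(u),
\]
where $m_{F_t}$ is the Haar probability measure. One may also average over a \emph{good F\o lner sequence} $O_j=h^jOh^{-j}$. Here $h\in G$ is hyperbolic with attracting point $\eta$, and $O\subset G^0_\eta$ is compact, has non-empty interior, and is left-invariant under the pointwise stabilizer of the axis of $h$.

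Ciobotaru, Finkelshtein and Sert \cite[Theorems A and B]{CFS2} proved the following analogue of the theorem of Dani and Smillie \cite{DS}. If $\Gamma$ is a geometrically finite lattice and $G^0_\eta x$ is not compact, then the orbital measures lose no mass, and if $G$ is moreover topologically simple, they converge to $m_X$. They also constructed particular lattices, not geometrically finite, for which mass does escape. The purpose of this article is to describe what happens without either hypothesis.

\subsection{Equidistribution up to escape of mass}
For $x=g\Gamma$ and $t\geq0$, we measure the size of the piece of orbit $F_tx$ by
\[
V_t(x)=\frac{[F_t:F_0]}{|\Gamma_{[g^{-1}y_t,\,g^{-1}y_{t+1}]}|},
\]
the denominator being the order of an edge stabilizer in $\Gamma$. This quantity is non-decreasing in $t$, and it tends to infinity exactly when $G^0_\eta x$ is not compact (Lemma \ref{lem.compact}). Let $C_c^\infty(X)$ denote the space of real-valued, locally constant, compactly supported functions on $X$.

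\begin{mthm}[Equidistribution up to escape of mass]\label{thm.main}
Let $\Gamma$ be any discrete subgroup of $G$, and let $f\in C_c^\infty(X)$ satisfy $m_X(f)=0$. There is a constant $C_f$ such that for all $x\in X$ and $t\geq 0$,
\[
|\nu_{x,t}(f)|\leq \frac{C_f}{\sqrt{\log(2+V_t(x))}}.
\]
\end{mthm}

To restate this for general test functions, fix a non-empty compact open set $X_0\subset X$ and put $c_t(x)=\nu_{x,t}(X_0)/m_X(X_0)$. Then for every $f\in C_c^\infty(X)$,
\begin{equation}\label{eq.main}
\nu_{x,t}(f)=c_t(x)\,m_X(f)+O_f\Big(\big(\log(2+V_t(x))\big)^{-1/2}\Big).
\end{equation}
Thus a single sequence of numbers governs the distribution of a non-compact orbit.

\begin{corollary}\label{cor.limits}
Suppose that $G^0_\eta x$ is not compact. Every weak-$*$ accumulation point of $\nu_{x,t}$, or of the orbital measures of $x$ along a good F\o lner sequence, is of the form $c\,m_X$ with $0\leq c\leq1$. If $\Gamma$ is not a lattice, these measures converge to $0$.
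\end{corollary}

\begin{corollary}\label{cor.classification}
Let $\nu$ be a $G^0_\eta$-invariant ergodic probability measure on $X$. Then either $\nu$ is the invariant probability measure on a compact orbit, or $\Gamma$ is a lattice and $\nu=m_X$.
\end{corollary}

The invariant measures were classified in \cite[Theorem 1.1]{CFS1} under three further assumptions on $G$: topological simplicity, Tits' independence property, and a transitivity condition called (flip). In \cite[Proposition 4.1]{CFS2} they were classified for topologically simple $G$ and geometrically finite lattices. Corollary \ref{cor.classification} needs none of these assumptions. For linear groups, measure classification is due to Ratner \cite{Ratner95} and Margulis--Tomanov \cite{MaTo} in characteristic zero, and to Mohammadi \cite{Moh} for horospherical groups in positive characteristic.

For a general lattice in a topologically simple $G$, \cite[Proposition 5.2]{CFS2} gives equidistribution along the times at which the ray $(g^{-1}y_t)$ returns to a fixed finite part of $\Gamma\backslash T$. Roblin's unique ergodicity theorem \cite{Roblin} likewise concerns recurrent rays. Theorem \ref{thm.main} involves no recurrence assumption. It also holds in the absence of a spectral gap, which tree lattices may lack \cite{BeLu}.

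The proof starts, as in \cite{CFS2}, from the non-backtracking random walk on $\Gamma\backslash T$. When two trajectories of this walk merge, one of them can reach a nearby edge two steps later than the other. This is a discrete form of Ratner's transverse divergence \cite{Ratner92}, which was adapted to trees in a different way in \cite{CFS1}. We make it quantitative as follows. A counting argument shows that, outside an event of small probability, a trajectory ending in a given finite set passes through at least a constant times $\log V_t(x)$ places where this comparison is available. At each of them, the quantity to be estimated is bounded by the local oscillation of two bounded martingales, and these oscillations are square summable. The Howe--Moore property is not used.

\subsection{A characterization of geometric finiteness}
The second result determines for which lattices mass can escape, and how much.

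\begin{mthm}[Dichotomy]\label{thm.dichotomy}
Let $\Gamma$ be a lattice in $G$.
\begin{enumerate}
\item If $\Gamma$ is geometrically finite, there is $\delta>0$ such that for all $f\in C_c^\infty(X)$, $x\in X$ and $t\geq0$,
\[
|\nu_{x,t}(f)-m_X(f)|\leq C_f\,V_t(x)^{-\delta}.
\]
Every non-compact orbit equidistributes to $m_X$ along every good F\o lner sequence.
\item If $\Gamma$ is not geometrically finite, there is a point $x_0$ with $\nu_{x_0,t}\to0$. Moreover, for $x$ in a dense $G_\delta$ subset of $X$, the set of accumulation points of $(\nu_{x,t})_{t\geq0}$ is exactly $\{c\,m_X: 0\leq c\leq 1\}$.
\end{enumerate}
\end{mthm}

The generic points in (2) have dense orbits, so we obtain:

\begin{corollary}
For a lattice $\Gamma\leq G$ the following are equivalent: $\Gamma$ is geometrically finite; the sequence $(\nu_{x,t})_{t\geq 0}$ is tight for every $x$; $\nu_{x,t}\to m_X$ for every $x$ with dense orbit.
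\end{corollary}

Part (1) removes topological simplicity from \cite[Theorem B]{CFS2} and adds a rate, in the spirit of Str\"ombergsson's estimate for hyperbolic surfaces \cite{Str}. For the projections of the measures to $\Gamma\backslash T$, such a rate was pointed out in \cite[Remark 1.5]{CFS2}, and Kwon \cite{Kwon26} computed the discrepancy of these projections exactly for $\operatorname{SL}_2(\mathbb F_q[t])$. We do not optimize $\delta$. Part (2) shows that the behaviour of the examples in \cite[Theorems C and D]{CFS2} is shared by every lattice that is not geometrically finite.

\subsection{Partial escape of mass and optimality of the rate}
The last result shows that the rate in Theorem \ref{thm.main} cannot be improved on any tree, even for a lattice, a fixed point and a fixed function. It also shows that the orbital measures can converge to a proper fraction of the Haar measure.

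\begin{mthm}[Optimality]\label{thm.sharp}
Let $G=\Aut(T)$. There exist a lattice $\Gamma\leq G$ and $f\in C_c^\infty(X)$ with $m_X(f)=0$ having the following property. For every $c\in(0,1)$ there is $x\in X$ such that, as $t\to\infty$,
\[
\nu_{x,t}\to c\,m_X,\qquad \log V_t(x)\asymp t,
\]
and $\sqrt t\,\nu_{x,t}(f)$ converges to a positive limit.
\end{mthm}

Section \ref{sec.prelim} fixes notation and relates $V_t$ to compact orbits. Section \ref{sec.chain} contains the main estimate on the random walk. In Section \ref{sec.equi} we prove Theorem \ref{thm.main}, its corollaries and the first part of Theorem \ref{thm.dichotomy}. The second part and Theorem \ref{thm.sharp} are proved in Section \ref{sec.escape}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Basic notation}
For a vertex $v$ put $q(v)=\deg(v)-1$. Let $q_i=d_i-1$ and $q=\max(q_0,q_1)$. We assume that $y_0$ has degree $d_0$, and call a vertex even or odd according to its distance from $y_0$. Edges are directed, and $(v',v)$ goes from $v'$ to $v$. Its \emph{successors} are the $q(v)$ edges $(v,v'')$ with $v''\neq v'$. Iterating, we speak of $n$-th successors, and $S(e,n)$ denotes the number of $n$-th successors of $e$.

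Let $Q=\Gamma\backslash T$, with edge set $EQ=\Gamma\backslash ET$. We identify functions on $EQ$ with $\Gamma$-invariant functions on $ET$. For an edge $e$ of $T$ or of $Q$, set
\[
V(e,n)=\frac{S(e,n)}{|\Gamma_e|}.
\]
For $x=g\Gamma$ and $t\in\bbZ$, let $e_t(x)\in EQ$ be the class of $g^{-1}(y_{t+1},y_t)$.

We use the following standard properties of $G$; see \cite[Lemma 3.1.1]{BM00}, \cite[\S2]{CFS1} and \cite[Lemma 3.8]{CFS2}. The group $G$ is unimodular. Each vertex stabilizer is transitive on $\partial T$, so $G$ is transitive on the edges ending at even vertices. There is $a\in G$ with $ay_t=y_{t+2}$ for all $t$. Finally, $F_t$ is transitive on the $n$-th successors of $(y_{t+1},y_t)$ for every $n$. In particular,
\[
e_t(ax)=e_{t-2}(x),\qquad V_t(x)=V(e_t(x),t).
\]

\subsection{Climbing steps and geometrically finite lattices}
By a \emph{path} in $T$ we always mean a non-backtracking one. For a path $(v_0,\dots,v_{n+1})$ and $1\leq i\leq n$, \emph{step $i$} is the passage from $v_{i-1}$ through $v_i$ to $v_{i+1}$. We attach to it the number
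\[
\omega_i=q(v_i)\,\frac{|\Gamma_{[v_{i-1},v_i]}|}{|\Gamma_{[v_i,v_{i+1}]}|}
=q(v_i)\,\frac{|\Gamma_{v_i}\cdot v_{i+1}|}{|\Gamma_{v_i}\cdot v_{i-1}|}.
\]
With $b=(v_1,v_0)$ and $e=(v_{n+1},v_n)$, the product telescopes:
\begin{equation}\label{eq.product}
\omega_1\cdots\omega_n=|\Gamma_b|\,V(e,n).
\end{equation}

A neighbour of $v$ is called the \emph{parent} of $v$ if $\Gamma_v$ fixes it and permutes the other neighbours transitively. Since $q(v)\geq2$, a vertex has at most one parent. Step $i$ is \emph{climbing} if $v_{i+1}$ is the parent of $v_i$. We have
\begin{equation}\label{eq.omega}
\omega_i=1\ \text{ if step $i$ is climbing},\qquad \frac q{q-1}\leq\omega_i\leq q^2\ \text{ otherwise}.
\end{equation}
Indeed, if $v_{i-1}$ and $v_{i+1}$ lie in the same $\Gamma_{v_i}$-orbit, then $\omega_i=q(v_i)\geq2$. If not, both orbits have at most $q(v_i)$ elements, and the orbit of $v_{i-1}$ has exactly $q(v_i)$ elements if and only if the step is climbing.

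A \emph{Nagao ray} is a ray in $Q$ whose lifts to $T$ have only climbing steps. Its vertices other than the origin have valency two in $Q$. A lattice is \emph{geometrically finite} if $Q$ consists of a finite graph with finitely many Nagao rays attached \cite{Paulin,CFS2}.

\begin{lemma}\label{lem.compact}
Let $x=g\Gamma$. The sequence $V_t(x)$ is non-decreasing, and the following are equivalent:
\begin{enumerate}
\item $V_t(x)$ is bounded;
\item all but finitely many steps of the ray $(g^{-1}y_t)_{t\geq0}$ are climbing;
\item $G^0_\eta x$ is compact.
\end{enumerate}
In that case $\nu_{x,t}$ is, for all large $t$, the unique $G^0_\eta$-invariant probability measure on $G^0_\eta x$.
\end{lemma}

\begin{proof}
Put $v_t=g^{-1}y_t$. Monotonicity and the equivalence of (1) and (2) follow from \eqref{eq.product} and \eqref{eq.omega}.

Assume (2). For large $t$ we have $\Gamma_{v_t}\subset\Gamma_{v_{t+1}}\subset\cdots$, so $g\Gamma_{v_t}g^{-1}\subset F_t$. This subgroup is transitive on the neighbours of $y_t$ other than $y_{t+1}$. Hence $F_t=F_{t-1}\,g\Gamma_{v_t}g^{-1}$ and $F_tx=F_{t-1}x$, which gives (3).

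Assume (3). By Baire's theorem some $F_sx$ has interior in the orbit, and finitely many of its translates cover the orbit. So $F_tx=G^0_\eta x$ for all large $t$, which proves the last assertion. Let $\Lambda_t=F_t\cap g\Gamma g^{-1}$. For large $t$ we have $F_t=F_{t-1}\Lambda_t$, so $[F_t:F_0]/|\Lambda_t|$ is eventually constant. This ratio is at least $V_t(x)$, and (1) follows.
\end{proof}

\subsection{Markov chains}
Let $R$ be a Markov kernel on a countable set. We need three classical facts; see \cite[Chapters 8, 10, 13, 15]{MT}.
\begin{enumerate}
\item[(M1)] For all states $e,b$, we have $\sum_{j\geq0} R^j(e,b)\leq\sum_{j\geq0} R^j(b,b)$. The right side is finite if $b$ is transient.
\item[(M2)] If $R$ is irreducible and recurrent, every non-zero measure $\mu$ that is finite on points and satisfies $\mu R\leq\mu$ is stationary. Moreover $\mu(e)/\mu(b)$ is the expected number of visits to $e$ during an excursion from $b$.
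\item[(M3)] If $R$ is irreducible and aperiodic, with stationary probability measure $\bar\mu$, then $R^j(b,\cdot)\to\bar\mu$ in total variation for every $b$. If the return time to $b$ has an exponential tail, the convergence is exponentially fast (Kendall's theorem).
\end{enumerate}

\section{The main estimate}\label{sec.chain}

\subsection{The Markov chain}
The non-backtracking walk moves from an edge of $T$ to a uniformly chosen successor. We denote its Markov operator by $P$, and use the same letter for the induced kernel on $EQ$. This is the chain of \cite[\S3.1]{CFS2}, which appeared earlier in \cite{BM96,Kwon18}. By the transitivity of $F_t$ on successors, for every function $\varphi$ on $EQ$ and all integers $k\leq t$,
\begin{equation}\label{eq.chain}
\nu_{x,t}(\varphi\circ e_k)=P^{t-k}\varphi(e_t(x)).
\end{equation}

Let $\mathcal P$ be a $\Gamma$-invariant set of paths $(v_0,\dots,v_{n+1})$ with $(v_1,v_0)\in\Gamma b$ and $(v_{n+1},v_n)\in\Gamma e$, where $b,e\in ET$. Then
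\begin{equation}\label{eq.transport}
\frac{\#\{p\in\mathcal P:(v_{n+1},v_n)=e\}}{|\Gamma_e|}
=\frac{\#\{p\in\mathcal P:(v_1,v_0)=b\}}{|\Gamma_b|},
\end{equation}
because both sides equal $\sum_{p\in\Gamma\backslash\mathcal P}|\Gamma_p|^{-1}$. The case $n=1$ shows that the measure $\mu(e)=|\Gamma_e|^{-1}$ on $EQ$ is stationary for $P$.

Let $\Omega\subset EQ$ be the set of edges ending at even vertices, and let $I_k$ be the stabilizer of $(y_{k+1},y_k)$ in $G$. For even $k$, the map $e_k$ sends $X$ onto $\Omega$, and its fibres are the $I_k$-orbits. These are compact and open, and $m_X(I_kg\Gamma)$ is proportional to $|I_k\cap g\Gamma g^{-1}|^{-1}$. So $(e_k)_*m_X$ is proportional to $\mu|_\Omega$. In particular, $\Gamma$ is a lattice if and only if $\mu(\Omega)<\infty$, and in that case we write $\bar\mu=\mu|_\Omega/\mu(\Omega)$.

The next lemma shows that the chain describes the orbital measures on $X$ itself, and not only their projections to $Q$.

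\begin{lemma}\label{lem.reduction}
For every $f\in C_c^\infty(X)$ there are an even $k\geq0$ and a finitely supported function $\varphi$ on $\Omega$ such that $m_X(\varphi\circ e_k)=m_X(f)$ and
\[
\nu_{x,t}(f)=P^{t-k}\varphi(e_t(x))\qquad\text{for all }x\in X,\ t\geq k.
\]
\end{lemma}

\begin{proof}
Let $M=\bigcap_tF_t$ and $f'(x)=\int_Mf(hx)\,dm_M(h)$. The function $f$ is invariant under a compact open subgroup $H$. Hence $f'$ is invariant under $M$ and under the open subgroup $\bigcap_{h\in M}h^{-1}Hh$. The pointwise stabilizers $L_k$ of the segments $[y_{-k},y_{k+1}]$ are compact and decrease to $M$. So $f'$ is $L_k$-invariant for some even $k\geq0$.

Since $F_k$ is transitive on the $2k$-th successors of $(y_{k+1},y_k)$, we have $I_k=L_kF_k$. As $M\subset F_k$, this gives
\[
\nu_{x,k}(f)=\nu_{x,k}(f')=\int_{I_k}f'(hx)\,dm_{I_k}(h).
\]
As a function of $x$, the right side is $I_k$-invariant and compactly supported, and it has integral $m_X(f)$. Write it as $\varphi\circ e_k$. For $t\geq k$ we have $F_k\subset F_t$, so $\nu_{x,t}(f)=\nu_{x,t}(\varphi\circ e_k)$. Now apply \eqref{eq.chain}.
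\end{proof}

The rest of this section proves the following estimate, which holds for every discrete $\Gamma$.

\begin{proposition}\label{prop.core}
Let $\psi:EQ\to\bbR$ be bounded, and suppose that $\varphi=P^2\psi-\psi$ has finite support. There is a constant $C$ such that for all $e\in EQ$ and $n\geq0$,
\[
|P^n\varphi(e)|\leq\frac{C}{\sqrt{\log(2+V(e,n))}}.
\]
\end{proposition}

\subsection{Counting paths}
We first observe that a path which has been climbing, and then declines a further climbing step, has to come all the way down.

\begin{lemma}\label{lem.descent}
Suppose that steps $r,\dots,r+i-1$ of a path are climbing, and that $v_{r+i}$ has a parent different from $v_{r+i+1}$. Then none of the steps $r+i+1,\dots,r+2i$ (as far as they exist) is climbing.
\end{lemma}

\begin{proof}
Put $j=r+i$. We claim that for $1\leq l\leq i$, some $\gamma_l\in\Gamma$ maps $(v_{j+l-1},v_{j+l})$ to $(v_{j-l+1},v_{j-l})$. For $l=1$ this holds because neither $v_{j+1}$ nor $v_{j-1}$ is the parent of $v_j$. Suppose that it holds for some $l<i$. Then $\gamma_lv_{j+l+1}$ and $v_{j-l-1}$ are neighbours of $v_{j-l}$ different from its parent $v_{j-l+1}$. Composing $\gamma_l$ with an element of $\Gamma_{v_{j-l}}$ gives $\gamma_{l+1}$.

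By the claim, the parent of $v_{j+l}$ is $v_{j+l-1}$. So step $j+l$ is not climbing.
\end{proof}

Fix $n$. A \emph{rule} prescribes, for each $1\leq i\leq n$ and each pair of adjacent vertices $(v_{i-1},v_i)$, a neighbour of $v_i$ other than $v_{i-1}$. It need not be $\Gamma$-equivariant. A path \emph{obeys} the rule at step $i$ if $v_{i+1}$ is the prescribed vertex. Set
\[
\alpha=\sqrt{1-1/q},\qquad\theta=\frac{1+\alpha}2,\qquad\beta=\frac{(1-\theta)^2}{4q}.
\]
Give step $i$ the weight $\omega_i^{-1/2}$ if it obeys the rule, and $\beta\omega_i^{-1/2}$ if it does not. The weight of a path is the product of the weights of its steps.

\begin{lemma}\label{lem.count}
For every rule, the paths $(v_0,\dots,v_{n+1})$ with given $v_0,v_1$ have total weight at most $2$.
\end{lemma}

\begin{proof}
For $1\leq r\leq n+1$ and given $(v_{r-1},v_r)$, consider the total weight of all ways of performing steps $r,\dots,n$; it equals $1$ if $r=n+1$. Let $W\leq q^n$ be the supremum of these totals over all $r$ and all $(v_{r-1},v_r)$. By \eqref{eq.omega}, at a step where the prescribed choice is not climbing, the weights of all choices add up to at most $\alpha+q\beta\leq\theta$.

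Fix $r$ and $(v_{r-1},v_r)$, and follow the rule for as long as it prescribes climbing steps. Say that this happens at steps $r,\dots,r+\ell-1$, where $\ell\geq0$. The continuations that obey the rule at these $\ell$ steps have total weight $1$ if $r+\ell-1=n$, and at most $\theta W$ otherwise.

Any other continuation first disobeys at a step $r+i$ with $0\leq i<\ell$. By Lemma \ref{lem.descent}, no climbing choice is available at the next $\min(i,n-r-i)$ steps. These continuations therefore have total weight at most
\[
\sum_{i=0}^{\ell-1}q\beta\,\theta^{\min(i,n-r-i)}\,W\leq\frac{2q\beta}{1-\theta}\,W=\frac{1-\theta}2\,W.
\]
Hence $W\leq\max(1,\theta W)+\frac{1-\theta}2W$. Since $\theta+\frac{1-\theta}2<1$, the maximum must be $1$, and so $W\leq2$.
\end{proof}

\subsection{Merging trajectories}
Let $\psi$ and $\varphi$ be as in Proposition \ref{prop.core}, viewed as functions on $ET$. Put
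\[
u_s=P^s\psi,\qquad w_s=P^s\varphi=u_{s+2}-u_s.
\]
For $s\geq3$ and $e\in ET$, define
\[
\osc_s(e)=\max\big(|u_{s-j}(e')-u_s(e)|+|w_{s-j}(e')-w_s(e)|\big),
\]
where the maximum is over $1\leq j\leq3$ and the $j$-th successors $e'$ of $e$.

\begin{lemma}\label{lem.merge}
Let $(a_2,a_1,v,v')$ and $(b_2,b_1,v,v')$ be paths with $a_1\neq b_1$. For every $s\geq3$,
\[
|w_{s-2}(v,v')|\leq2\osc_s(a_2,a_1)+2\osc_s(b_2,b_1).
\]
\end{lemma}

\begin{proof}
Write $A=(a_2,a_1)$, $B=(b_2,b_1)$ and $E=(v,v')$. As $\deg(b_1)\geq3$, the vertex $b_1$ has a neighbour $z\notin\{b_2,v\}$. Let $D=(b_1,z)$. The edge $E$ is a second successor of both $A$ and $B$. The edge $D$ is a first successor of $B$, and it is a third successor of $A$ along $(a_2,a_1,v,b_1,z)$. Therefore
\begin{align*}
|w_{s-3}(D)|&=|u_{s-1}(D)-u_{s-3}(D)|\\
&\leq|u_{s-1}(D)-u_s(B)|+|u_s(B)-u_{s-2}(E)|\\
&\qquad+|u_{s-2}(E)-u_s(A)|+|u_s(A)-u_{s-3}(D)|,\\
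|w_{s-2}(E)-w_{s-3}(D)|&\leq|w_{s-2}(E)-w_s(A)|+|w_s(A)-w_{s-3}(D)|.
\end{align*}
Adding the two inequalities proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop.core}}
Lift $e$ to $T$, and write $V=V(e,n)$. We may assume $V\geq2$, since $|P^n\varphi|\leq\|\varphi\|_\infty$. Run the walk for $n$ steps from $e$, and number its edges backwards:
\[
E_n=e,\ E_{n-1},\ \dots,\ E_0,\qquad E_s=(v_{s+1},v_s).
\]
Each of the $S(e,n)$ possible paths $(v_0,\dots,v_{n+1})$ is equally likely. As $s$ decreases, $u_s(E_s)$ and $w_s(E_s)$ are martingales, bounded by $\|\psi\|_\infty$ and $2\|\psi\|_\infty$ respectively.

\medskip
\noindent\textit{First part: the oscillations are square summable.}
By orthogonality of martingale increments, for $1\leq j\leq3$,
\[
\sum_{s=3}^n\bbE\,|u_{s-j}(E_{s-j})-u_s(E_s)|^2\leq j\|\psi\|_\infty^2.
\]
The same holds for $w$, with $4j\|\psi\|_\infty^2$ on the right. Given $E_s$, each of its $j$-th successors is equal to $E_{s-j}$ with probability at least $q^{-3}$. Hence
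\begin{equation}\label{eq.energy}
\sum_{s=3}^n\bbE\,\osc_s(E_s)^2\leq2q^3\sum_{j=1}^35j\,\|\psi\|_\infty^2=60q^3\|\psi\|_\infty^2.
\end{equation}

\medskip
\noindent\textit{Second part: there are many active indices.}
Call an index $1\leq s\leq n-2$ \emph{active} for a path if
\[
|w_s(E_s)|\leq4\osc_{s+2}(E_{s+2}).
\]
Let $N$ be the number of active indices. It is a $\Gamma$-invariant function of the path.

Fix $s$ and $(v_s,v_{s+1})$. By Lemma \ref{lem.merge}, all paths with these two vertices for which $s$ is not active have the same vertex $v_{s+2}$. Define a rule by prescribing this vertex at step $s+1$ whenever such paths exist, and arbitrarily in all other cases. If a path disobeys the rule at a step $i$ with $2\leq i\leq n-1$, then $i-1$ is active. So every path disobeys at most $N+2$ times.

Let $K\geq1$ be an integer and $b\in ET$. Let $\mathcal P$ be the set of all paths with $E_0\in\Gamma b$, $E_n\in\Gamma e$ and $N<K$. By \eqref{eq.product}, each of them has weight at least $\beta^{K+1}(|\Gamma_b|V)^{-1/2}$. By Lemma \ref{lem.count}, at most $2\beta^{-K-1}(|\Gamma_b|V)^{1/2}$ of them have $E_0=b$. Using \eqref{eq.transport}, we get
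\begin{equation}\label{eq.few}
\bbP(E_0\in\Gamma b,\ N<K)=\frac{\#\{p\in\mathcal P:E_0=b\}}{|\Gamma_b|\,V}\leq2\beta^{-K-1}V^{-1/2}.
\end{equation}

\medskip
\noindent\textit{Third part: optional stopping.}
Let $s_1>s_2>\dots>s_N$ be the active indices, and put $s_j=0$ for $j>N$. Whether $s$ is active depends only on $E_n,\dots,E_s$. So each $s_j$ is a stopping time, and $w_n(e)=\bbE\,w_{s_j}(E_{s_j})$. Since $w_0=\varphi$, for $1\leq j\leq K$ this gives
\[
|w_n(e)|\leq4\,\bbE\big[\osc_{s_j+2}(E_{s_j+2});\,j\leq N\big]+\bbE\big[|\varphi(E_0)|;\,N<K\big].
\]
Average over $j$. The indices $s_j$ with $j\leq N$ are distinct, so the Cauchy--Schwarz inequality and \eqref{eq.energy} bound the first term. The second is bounded by \eqref{eq.few}. We obtain
\[
|P^n\varphi(e)|\leq\frac{32\,q^{3/2}\|\psi\|_\infty}{\sqrt K}+2\beta^{-K-1}V^{-1/2}\sum_{b\in EQ}|\varphi(b)|.
\]
Take $K=\lceil\log V/(4\log\beta^{-1})\rceil$. The first term is then $O((\log V)^{-1/2})$ and the second is $O(V^{-1/4})$. \qed

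\section{Equidistribution}\label{sec.equi}

\subsection{The Poisson equation}
Let $R$ be the restriction of $P^2$ to $\Omega$. To apply Proposition \ref{prop.core}, we must write a given function as $R\psi-\psi$ with $\psi$ bounded. The usual solutions from the potential theory of Markov chains will do, once we know the following.

\begin{lemma}\label{lem.irreducible}
Either all states of $R$ are transient, or $R$ is irreducible and recurrent. If $\Gamma$ is a lattice, then $R$ is irreducible, positive recurrent and aperiodic.
\end{lemma}

\begin{proof}
Suppose that there is a recurrent communicating class $\mathcal C\subset\Omega$. No transition leaves $\mathcal C$. The measure $\mu|_{\mathcal C}$ satisfies $\mu|_{\mathcal C}R\leq\mu|_{\mathcal C}$, so it is stationary by (M2). Since $\mu$ is stationary and everywhere positive, no transition enters $\mathcal C$ either. Thus if $e'$ is a second successor of $e$ in $T$, then $e$ projects into $\mathcal C$ if and only if $e'$ does.

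Two edges leaving the same odd vertex are second successors of a common edge, because that vertex has a third neighbour. So whether an edge projects into $\mathcal C$ depends only on its initial vertex. Two odd vertices at distance two are the initial vertices of an edge and of one of its second successors. Hence $\mathcal C=\Omega$.

If $\Gamma$ is a lattice, $R$ has the stationary probability measure $\bar\mu$. So not all states are transient, and $R$ is irreducible and positive recurrent. In particular, for $b\in\Omega$ the sequence $R^j(b,b)$ does not tend to $0$. Proposition \ref{prop.core} with $\psi=\one_b$ gives $R^{j+1}(b,b)-R^j(b,b)\to0$. So two consecutive terms are positive, and $R$ is aperiodic.
\end{proof}

For lattices, irreducibility and positive recurrence of $P$ were already shown in \cite{CFS2}.

\begin{lemma}\label{lem.poisson}
If $\varphi:\Omega\to\bbR$ is finitely supported and $\mu(\varphi)=0$, then $\varphi=R\psi-\psi$ for a bounded function $\psi$.
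\end{lemma}

\begin{proof}
If all states are transient, take $\psi=-\sum_{j\geq0}R^j\varphi$, which is bounded by (M1).

Otherwise $R$ is irreducible and recurrent. Let $(Z_j)$ be the associated chain, fix $b\in\Omega$, and set
\[
\tau=\min\{j\geq1:Z_j=b\},\qquad\psi(e)=-\bbE_e\sum_{j=0}^{\tau-1}\varphi(Z_j).
\]
After each visit to a state $e'\neq b$, the chain has a fixed positive probability of reaching $b$ before it returns to $e'$. So the expected number of visits to $e'$ before time $\tau$ is bounded independently of the starting point, and $\psi$ is bounded. By (M2), $\psi(b)=-\mu(\varphi)/\mu(b)=0$. Conditioning on the first step now gives $\psi=-\varphi+R\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $k$ and $\varphi$ from Lemma \ref{lem.reduction}. Since $m_X(f)=0$, we have $\mu(\varphi)=0$. Take $\psi$ from Lemma \ref{lem.poisson}, and extend $\varphi$ and $\psi$ by zero to $EQ$. Then $\varphi=P^2\psi-\psi$. For $t\geq k$,
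\[
\nu_{x,t}(f)=P^{t-k}\varphi(e_t(x))\qquad\text{and}\qquad V(e_t(x),t-k)\geq q^{-k}V_t(x),
\]
so Proposition \ref{prop.core} gives the required bound. For $t<k$ we have $V_t(x)\leq q^k$, and the bound holds after increasing $C_f$.
\end{proof}

Applying the theorem to $f-\frac{m_X(f)}{m_X(X_0)}\one_{X_0}$ gives \eqref{eq.main}.

\begin{proof}[Proof of Corollary \ref{cor.limits}]
It suffices to show that the averages of every $f\in C_c^\infty(X)$ with $m_X(f)=0$ tend to $0$. Indeed, each accumulation point is then a multiple of $m_X$ of total mass at most one. For $\nu_{x,t}$ this follows from Theorem \ref{thm.main} and Lemma \ref{lem.compact}.

Let $O_j=h^jOh^{-j}$ be a good F\o lner sequence, with orbital measures $\nu^O_{x,j}$. We may take $(y_t)$ to be the axis of $h$. Let $\ell$ be the translation length of $h$, and choose $k_0\geq0$ with $O\subset F_{k_0}$. As $k\to\infty$, the sets $F_{-k}O$ decrease to $MO=O$. Replacing $O$ by $F_{-k}O$ therefore changes $\nu^O_{x,j}(f)$ by an amount that tends to $0$ as $k\to\infty$, uniformly in $j$. So we may assume that $O$ is a finite union of cosets $F_{-k}u$.

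Then $\nu^O_{x,j}$ is an average of measures $\nu_{ux,\,j\ell-k}$ with $u\in F_{j\ell+k_0}$. For such $u$ and large $j$, \eqref{eq.product} and \eqref{eq.omega} give
\[
q^{2(k+k_0)}\,V_{j\ell-k}(ux)\geq V_{j\ell+k_0}(ux)=V_{j\ell+k_0}(x)\longrightarrow\infty .
\]
Hence $\nu^O_{x,j}(f)\to0$ by Theorem \ref{thm.main}.
\end{proof}

In this notation, $O_j$ fills a proportion of $F_{j\ell+k_0}$ that does not depend on $j$. So for some constant $C$,
\begin{equation}\label{eq.domination}
\nu^O_{x,j}\leq C\,\nu_{x,\,j\ell+k_0}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor.classification}]
The function $x\mapsto\nu_{x,t}(f)$ is the conditional expectation of $f$, with respect to $\nu$, on the $\sigma$-algebra of $F_t$-invariant sets. By the reverse martingale theorem and ergodicity, it converges almost everywhere to $\nu(f)$. Applying this to the countably many indicator functions of compact open sets, we find $x$ with $\nu_{x,t}\to\nu$. If $G^0_\eta x$ is compact, we conclude by Lemma \ref{lem.compact}. Otherwise we conclude by Corollary \ref{cor.limits}.
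\end{proof}

\subsection{Proof of Theorem \ref{thm.dichotomy}(1)}
We combine Lemma \ref{lem.reduction} with the hitting time argument of \cite[Lemmas 3.5 and 3.6]{CFS2}. Write $Q$ as a finite graph $Q_0$, containing an even vertex, with Nagao rays attached. Let $|e|$ be the distance from the terminal vertex of $e$ to $Q_0$, and put $\kappa=\sqrt{q_0q_1}$. Along a Nagao ray all $\omega_i$ equal $1$, so $|\Gamma_e|\asymp\kappa^{|e|}$ and
\begin{equation}\label{eq.gf}
V(e,n)\asymp\kappa^{\,n-|e|}.
\end{equation}

In a Nagao ray, a walk heading outwards continues outwards with probability at most $1/2$, and a walk heading inwards goes straight to $Q_0$. So from any edge $e$, the walk reaches the finite set $A=\{e':|e'|=0\}$ at a time $|e|+2J$, where $\bbP(J\geq j)\leq2^{-j}$. In particular the return times to $A$ have uniformly exponential tails. Fix $b\in A\cap\Omega$. By irreducibility, the number of returns to $A$ needed to hit $b$ has an exponential tail too. Hence the first time $\tau_b\geq1$ at which the walk is at $b$ satisfies
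\[
\bbP_e(\tau_b>|e|+j)\leq C\rho^j\qquad(e\in EQ,\ j\geq0)
\]
for some $C$ and $\rho<1$. By (M3), after increasing $C$ and $\rho<1$, we also have $\|P^j(b,\cdot)-\bar\mu\|\leq C\rho^j$ for even $j$.

Let $n\geq|e|$ be such that $P^n(e,\cdot)$ is supported on $\Omega$. Using the strong Markov property on the event $\tau_b\leq(n+|e|)/2$, and the tail bound on its complement, we get
\[
\|P^n(e,\cdot)-\bar\mu\|\leq C'\rho^{(n-|e|)/2}.
\]
By \eqref{eq.gf} this is $O(V(e,n)^{-\delta})$ for some $\delta>0$. The same bound is trivial for $n<|e|$. The stated estimate now follows from Lemma \ref{lem.reduction}, as in the proof of Theorem \ref{thm.main}.

If $G^0_\eta x$ is not compact, it follows that $\nu_{x,t}\to m_X$, so this sequence is tight. By \eqref{eq.domination}, so are the orbital measures along any good F\o lner sequence. By Corollary \ref{cor.limits} they converge to $m_X$. \qed

\section{Escape of mass}\label{sec.escape}

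\subsection{Proof of Theorem \ref{thm.dichotomy}(2)}
Let $o$ be the image of $y_0$ in $Q$. Call a finite or infinite edge path in $Q$ starting at $o$ \emph{minimizing} if its $i$-th vertex is at distance $i$ from $o$ for every $i$. Its lifts to $T$ do not backtrack. Minimizing rays are the classical source of non-dense horospheres in negative curvature; see \cite{Dalbo}.

\begin{lemma}\label{lem.ray}
If the lattice $\Gamma$ is not geometrically finite, some minimizing ray has infinitely many non-climbing steps.
\end{lemma}

\begin{proof}
Suppose not. Then every minimizing ray ends in a Nagao ray, and so eventually passes only through vertices of valency two. It is therefore an isolated point of the compact space of minimizing rays, and there are only finitely many such rays.

The finite minimizing paths form a locally finite rooted tree. Cutting off the Nagao tails, which have no side branches, leaves a tree without infinite branches. This tree is finite by K\"onig's lemma. Every vertex of $Q$ is the endpoint of a minimizing path, so $Q$ is a finite graph with finitely many Nagao rays attached. This is a contradiction.
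\end{proof}

Lift the ray of Lemma \ref{lem.ray} to a ray $(v_t)$ with $v_0=y_0$. Choose $g\in G$ with $g^{-1}y_t=v_t$ for $t\geq0$, and put $x_0=g\Gamma$ and $b=e_0(x_0)$. By Lemma \ref{lem.compact}, $V_t(x_0)\to\infty$. The edge $b$ ends at $o$, while $e_k(x_0)$ ends at distance $k$ from $o$. Hence
\begin{equation}\label{eq.zero}
P^n(e_k(x_0),b)=0\qquad\text{for }0\leq n<k.
\end{equation}
By \eqref{eq.chain}, the compact open set $e_2^{-1}(b)$ has $\nu_{x_0,t}$-measure zero for all $t\geq2$. Corollary \ref{cor.limits} then forces $\nu_{x_0,t}\to0$.

We turn to the generic statement, and use \eqref{eq.main} with $X_0=e_0^{-1}(b)$. For even $k\geq2$ and even $n\geq0$, let
\[
p_k(n)=P^n(e_k(x_0),b)/\bar\mu(b).
\]
We have $p_k(n)=0$ for $n<k$ by \eqref{eq.zero}, and $p_k(n)\to1$ as $n\to\infty$ by Lemma \ref{lem.irreducible} and (M3). For $n\geq k-2$ we have $V(e_k(x_0),n)\geq q^{-2}V_k(x_0)$. So Proposition \ref{prop.core} with $\psi=\one_b$ gives
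\[
\sup_n|p_k(n+2)-p_k(n)|\longrightarrow0\qquad\text{as }k\to\infty.
\]

Fix $c\in(0,1)$, and let $n_k\geq k$ be the least even $n$ with $p_k(n)\geq c$. Then $p_k(n_k)\to c$. The point $x_k=a^{(n_k-k)/2}x_0$ satisfies $e_{n_k}(x_k)=e_k(x_0)$. Therefore $c_{n_k}(x_k)=p_k(n_k)$ and $V_{n_k}(x_k)\geq V_k(x_0)$, and \eqref{eq.main} yields
\[
\nu_{x_k,n_k}\longrightarrow c\,m_X.
\]
In particular, every non-empty open set meets $F_{n_k}x_k$ for all large even $k$. The function $c_{n_k}$ is constant on $F_{n_k}x_k$. It follows that for each $j\geq1$ the open set
\[
\{x\in X:\ |c_t(x)-c|<1/j\ \text{ for some }t\geq j\}
\]
is dense.

Intersect these sets over all $j$ and all rational $c\in(0,1)$. For $x$ in the resulting dense $G_\delta$, the sequence $c_t(x)$ accumulates at every point of $[0,1]$. It is not eventually constant, so $V_t(x)\to\infty$ by Lemma \ref{lem.compact}. By \eqref{eq.main}, every $c\,m_X$ with $0\leq c\leq1$ is an accumulation point of $\nu_{x,t}$. By Corollary \ref{cor.limits} there are no others. \qed

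\subsection{Proof of Theorem \ref{thm.sharp}}
We construct a periodic quotient ray, so that the time taken by the walk to come down from a large height is a sum of independent variables.

\medskip
\noindent\textit{First part: the lattice.}
Let $Q$ be a ray with vertices $z_0,z_1,\dots$. We prescribe the numbers $i^-_j$ and $i^+_j$ of neighbours of a lift of $z_j$ that lie over $z_{j-1}$ and $z_{j+1}$ respectively. Set $i_0^+=d_0$ and, for $j\geq1$,
\[
(i_j^-,i_j^+)=\begin{cases}(q_1,1)&\text{if $j$ is odd},\\(q_0,1)&\text{if }j\equiv2\pmod4,\\(1,q_0)&\text{if }j\equiv0\pmod4.\end{cases}
\]
Define integers $N_j$ by $(N_0,N_1,N_2,N_3)=(1,q_1,q_0q_1,q_0q_1^2)$ and $N_{j+4}=q_1^2N_j$. They satisfy $N_ji_j^+=N_{j-1}i_j^-$. Place a cyclic group of order $N_j$ on $[z_j,z_{j+1}]$, and one of order $N_ji_j^+$ on $z_j$.

The Bass--Serre tree \cite{Serre} of this graph of groups is $(d_0,d_1)$-biregular. We identify it with $T$ so that $y_0$ lies over $z_0$. The fundamental group $\Gamma$ preserves types, has finite stabilizers, and acts faithfully because $N_0=1$. Since $\sum_jN_j^{-1}<\infty$, it is a lattice in $\Aut(T)$.

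\medskip
\noindent\textit{Second part: passage times.}
Put $D_k=(z_{4k+1},z_{4k})$ and $U_k=(z_{4k},z_{4k+1})$. For $k\geq1$, the walk moves between these states as follows.
\begin{itemize}
\item From $D_k$ it goes to $D_{k-1}$ in four steps with probability $1/q_0$. Otherwise it goes to $U_k$ in one step.
\item From $U_k$ it goes to $U_{k+1}$ in four steps with probability $p=1/(q_0q_1^2)$. Otherwise it goes to $D_k$ in one, three or five steps, each with positive probability.
\end{itemize}
Let $L(D_k)=2^k$ and $L(U_k)=(1+\frac1{2q_0})2^k$. These two moves multiply $L$, in expectation, by
\[
1-\frac1{2q_0^2}\qquad\text{and}\qquad2p+\frac{1-p}{1+1/(2q_0)}
\]
respectively. Both factors are less than $1$, the second because $1/p\geq4q_0>2q_0+2$. Since $L\geq1$ and each move takes at most five steps, the passage time $\xi$ from $D_k$ to $D_{k-1}$ has an exponential tail. Its law does not depend on $k\geq1$. It takes even values at least $4$, and both $4$ and $6$ occur. So it has span $2$, mean $\lambda>4$ and variance $\sigma^2>0$.

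From $D_0$ the walk goes to $U_0$, and the second move above applies to $k=0$ as well. The same argument therefore shows that the return time to $D_0$ has an exponential tail. For even $j$, put $r_j=P^j(D_0,D_0)/\bar\mu(D_0)$ if $j\geq0$, and $r_j=0$ if $j<0$. By (M3), $r_j\to1$ exponentially fast. Summing over even $j$, we get
\begin{equation}\label{eq.renewal}
\sum_j|r_j-r_{j-2}|<\infty,\qquad\sum_j(r_j-r_{j-2})=1.
\end{equation}
Take $X_0=e_0^{-1}(D_0)$ in \eqref{eq.main}, and define
\[
f=\frac{\one_{D_0}\circ e_{-2}-\one_{D_0}\circ e_0}{\bar\mu(D_0)}.
\]
Then $f\in C_c^\infty(X)$ and $m_X(f)=0$.

\medskip
\noindent\textit{Third part: the point.}
Let $\Phi$ be the standard normal distribution function, and choose $\zeta$ with $\Phi(\zeta)=c$. Since $\lambda>4$, there are even integers $t_k$ with
\[
t_0=0,\qquad t_{k+1}-t_k\geq4,\qquad t_k=\lambda k+\zeta\sigma\sqrt k+O(1).
\]
Consider the route in $Q$ that is at $z_{4k}$ at time $t_k$, makes $(t_{k+1}-t_k-4)/2$ round trips to $z_{4k+1}$, and then goes straight to $z_{4k+4}$. Because $i^-_{4k+1}\geq2$ and $i^+_{4k}\geq2$, it lifts to a non-backtracking ray $(v_t)$ starting at $y_0$. Choose $x=g\Gamma$ with $g^{-1}y_t=v_t$ for $t\geq0$.

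None of the steps $t_k$, $k\geq1$, is climbing, and the gaps $t_{k+1}-t_k$ are bounded. So $\log V_t(x)\asymp t$ by \eqref{eq.product} and \eqref{eq.omega}.

\medskip
\noindent\textit{Fourth part: the limits.}
Given $t$, let $k$ be such that $t_k\leq t<t_{k+1}$. Then $t=\lambda k+\zeta\sigma\sqrt k+O(1)$, and the edge $e_t(x)$ lies between $z_{4k}$ and $z_{4k+4}$. The walk started there must hit $D_k,D_{k-1},\dots,D_0$ in this order. So its hitting time of $D_0$ is
\[
\tau=\xi'+\xi_1+\dots+\xi_k,
\]
with independent summands. The $\xi_i$ are copies of $\xi$. The hitting time $\xi'\geq0$ of $D_k$ is finite, has the parity of $t$, and has one of finitely many laws.

By \eqref{eq.chain} and the strong Markov property, $c_t(x)=\bbE\,r_{t-\tau}$. By the central limit theorem, $(t-\tau)/(\sigma\sqrt k)$ converges in law to a normal variable of mean $\zeta$ and variance $1$. Hence $c_t(x)\to\Phi(\zeta)=c$, and \eqref{eq.main} gives $\nu_{x,t}\to c\,m_X$.

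In the same way,
\[
\nu_{x,t}(f)=\bbE\,[r_{t+2-\tau}-r_{t-\tau}]=\sum_{j\text{ even}}(r_j-r_{j-2})\,\bbP(\tau=t+2-j).
\]
The local limit theorem \cite[\S3.5]{Durrett} states that, as $k\to\infty$,
\[
\sup_{l\text{ even}}\Big|\sigma\sqrt k\;\bbP(\xi_1+\dots+\xi_k=l)-2\Phi'\Big(\frac{l-\lambda k}{\sigma\sqrt k}\Big)\Big|\longrightarrow0.
\]
Conditioning on $\xi'$, we see that $\sigma\sqrt k\,\bbP(\tau=t+2-j)$ is uniformly bounded and tends to $2\Phi'(\zeta)$ for each even $j$. By \eqref{eq.renewal} and dominated convergence,
\[
\sqrt t\,\nu_{x,t}(f)\longrightarrow\frac{2\sqrt\lambda}{\sigma}\,\Phi'(\zeta)>0.
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BeLu} Bekka, B. and Lubotzky, A. ``Lattices with and lattices without spectral gap'', Groups Geom. Dyn. 5 (2011): 251--264.

\bibitem{BM96} Burger, M. and Mozes, S. ``CAT($-1$)-spaces, divergence groups and their commensurators'', J. Amer. Math. Soc. 9 (1996): 57--93.

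\bibitem{BM00} Burger, M. and Mozes, S. ``Groups acting on trees: from local to global structure'', Publ. Math. IH\'ES 92 (2000): 113--150.

\bibitem{CFS1} Ciobotaru, C., Finkelshtein, V. and Sert, C. ``Measure rigidity for horospherical subgroups of groups acting on trees'', Int. Math. Res. Not. (2021); arXiv:1902.01300.

\bibitem{CFS2} Ciobotaru, C., Finkelshtein, V. and Sert, C. ``(Non)-escape of mass and equidistribution for horospherical actions on trees'', Math. Z. 300 (2022); arXiv:1910.14503.

\bibitem{Dalbo} Dal'bo, F. ``Topologie du feuilletage fortement stable'', Ann. Inst. Fourier 50 (2000): 981--993.

\bibitem{DS} Dani, S. G. and Smillie, J. ``Uniform distribution of horocycle orbits for Fuchsian groups'', Duke Math. J. 51 (1984): 185--194.

\bibitem{Durrett} Durrett, R. ``Probability: Theory and Examples'', 5th ed., Cambridge University Press, 2019.

\bibitem{Kwon18} Kwon, S. ``Effective mixing and counting in Bruhat--Tits trees'', Ergodic Theory Dynam. Systems 38 (2018): 257--283.

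\bibitem{Kwon26} Kwon, S. ``$K$-spherical horospherical averages on the Nagao quotient: tree combinatorics and exact discrepancy'', arXiv:2607.08704 (2026).

\bibitem{MaTo} Margulis, G. A. and Tomanov, G. M. ``Invariant measures for actions of unipotent groups over local fields on homogeneous spaces'', Invent. Math. 116 (1994): 347--392.

\bibitem{MT} Meyn, S. P. and Tweedie, R. L. ``Markov Chains and Stochastic Stability'', 2nd ed., Cambridge University Press, 2009.

\bibitem{Moh} Mohammadi, A. ``Measures invariant under horospherical subgroups in positive characteristic'', J. Mod. Dyn. 5 (2011): 237--254.

\bibitem{Paulin} Paulin, F. ``Groupes g\'eom\'etriquement finis d'automorphismes d'arbres et approximation diophantienne dans les arbres'', Manuscripta Math. 113 (2004): 1--23.

\bibitem{Ratner92} Ratner, M. ``Raghunathan's conjectures for $\operatorname{SL}(2,\bbR)$'', Israel J. Math. 80 (1992): 1--31.

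\bibitem{Ratner95} Ratner, M. ``Raghunathan's conjectures for Cartesian products of real and $p$-adic Lie groups'', Duke Math. J. 77 (1995): 275--382.

\bibitem{Roblin} Roblin, T. ``Ergodicit\'e et \'equidistribution en courbure n\'egative'', M\'em. Soc. Math. Fr. 95 (2003).

\bibitem{Serre} Serre, J.-P. ``Trees'', Springer, 1980.

\bibitem{Str} Str\"ombergsson, A. ``On the deviation of ergodic averages for horocycle flows'', J. Mod. Dyn. 7 (2013): 291--328.

\end{thebibliography}

\end{document}
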